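\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{The Price of a Test and the End of Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheredina and Lukyanov show that when privately informed agents can buy a public
test, learning ends in proof or a permanent cascade, and the stopping date has a
geometric tail in each state. We give a simpler proof of their full theorem. An
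agent pays $c$ for a test carrying a bounty $V$ only if she expects it to succeed
with probability above $c/(1+V)$. When nobody is willing to pay, one signal can
lead to a cascade or to a belief at which somebody is. Any two consecutive agents
therefore end learning with probability bounded away from zero. The argument needs
no bound on beliefs and no description of the testing region. It covers every
bounded reward schedule and gives the order of the expected stopping date as the
cost vanishes.
\end{abstract}
\medskip
\noindent\textit{Keywords:} Information cascades, Social learning, Costly
verification, Stopping times
\par\noindent\textit{JEL classification:} D83; D82; C73

\section{Introduction}\label{sec:introduction}

Imagine a line of laboratories, each deciding whether to discard a reagent that may
be contaminated. The right decision is worth one. An assay costs one tenth, and a
laboratory that isolates the contaminant receives a prize of four. Success can add
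at most five to its payoff. So a laboratory that orders the assay must put the
chance of success above one in fifty. It knows everything the public knows, and its
forecast is Bayesian. An observer can thus conclude that each assay has at least a
one in fifty chance of settling the matter. She need not know how past failures
have moved beliefs, or whether the laboratory wants the information or the prize.

This observation does most of the work in a new proof of the termination theorem of
\citet[Theorem~5.9]{CL2025}. We take that theorem to be their main result, since
their comparisons of terminal outcomes rest on it. It says that the public reaches
conclusive evidence or a permanent cascade at a finite date, and it bounds the tail
and the mean of that date in each state.

Their proof follows the public belief. It uses the piecewise affine form of the
gain from testing to show that the two signal types behave alike near certainty.
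Together with the updating rule for each kind of record, this puts a ceiling on the
odds that can be reached. It also locates a region near zero in which everyone
abstains. A run of unfavorable signals is then shown to carry the public from the
ceiling to that region, unless learning ends on the way.

We look only two agents ahead, and we do not condition on the state. If some type
is willing to test, the price she pays bounds the chance that learning ends now. If
neither is willing and there is no cascade, the action discloses the signal. A
signal in favor of the likelier state then makes the public so confident that only
a test could prevent a cascade. These two cases give a geometric tail under the
prior. Dividing by the prior probability of a state gives the tail in that state.
The ceiling, the region near zero, the shape of the gain, and the update after a
failure are never used.

Section~\ref{sec:literature} places the argument in the literature, and
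Section~\ref{sec:model} sets out the model. The whole proof is in
Section~\ref{sec:motives} and Sections~\ref{sec:two}--\ref{sec:terminal}.
Section~\ref{sec:errors} recovers the two main results of Cheredina and Lukyanov on
the probability of a wrong cascade, with derivations in the Appendix.
Section~\ref{sec:extensions} treats small costs and variable rewards.

\section{Related literature}\label{sec:literature}

The model, Theorem~\ref{thm:main}, and the statements in Section~\ref{sec:errors}
are due to \citet{CL2025}, whose proofs are the only earlier ones known to us.
The closest precursor of our argument is their Theorem~5.3. It bounds the number of
tests in state one, where each test succeeds with the same probability. In state
zero no test succeeds, and they appeal to martingale convergence to show that tests
cease. Their bound on the stopping date then requires the separate argument
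described above. We replace the success probability in state one by the
investigator's own forecast. This handles both states together and, with a second
agent, bounds the date as well as the number of tests.

The step we use when nobody tests goes back to \citet{BHW1992}, where a short run
of equal binary signals starts a cascade. Here it starts a cascade or brings in a
willing investigator. Passing from a uniform chance of stopping to a geometric tail
is standard \citep[Section~10.11]{Williams1991}.

It is also familiar that a purchase of information reveals what the buyer expects
from it. In \citet{Ali2018}, an agent pays only for information that can affect her
action. \citet[Theorem~5.1]{IL2025} use a minimum fee and the variance of the
posterior martingale to bound the expected number of purchases. Our inequality
resembles the myopic cutoff in \citet{KRC2005}, which weighs the expected return
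from a breakthrough against the cost of experimenting. Our contribution is to use
it as a lower bound on the rate at which social learning stops.

\section{Model}\label{sec:model}

The state $\theta\in\{0,1\}$ equals one with probability $\pi\in(0,1)$. Agents
arrive one at a time. Each receives a private signal $s\in\{0,1\}$, her
\emph{type}, which equals $\theta$ with probability $q\in(1/2,1)$. She may then pay
$c>0$ for a test. The test succeeds with probability $p\in(0,1]$ in state one and
never succeeds in state zero. Signals and test draws are independent given the
state. Finally she chooses an action in $\{0,1\}$. She earns one if it matches the
state, and a bounty $V\geq0$ if her test succeeded. Her testing decision, its
result, and her action form a public \emph{record}.

Write $\Pr$ for probability under the prior, and $\Pr_\theta$ and
$\mathbb E_\theta$ when conditioning on the state. The public belief $\mu$ is the
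probability of state one given all past records. Type $s$ has private belief
$x^s(\mu)$. With $O(y)=y/(1-y)$ and $\Lambda=q/(1-q)$,
\begin{equation}\label{eq:signals}
 O(x^1(\mu))=\Lambda\,O(\mu),\qquad O(x^0(\mu))=O(\mu)/\Lambda .
\end{equation}

Agents maximize their own expected payoffs. Ties are broken toward action one and
toward abstention. An agent with belief $x$ who abstains thus chooses
$a^\star(x)=\mathbf 1\{x\geq1/2\}$. If she tests, failure occurs together with
state one with probability $(1-p)x$, and together with state zero with probability
$1-x$. She therefore tests if and only if
\begin{equation}\label{eq:test}
 px(1+V)+\max\{(1-p)x,\,1-x\}-c>\max\{x,\,1-x\}.
\end{equation}

\begin{definition}
A public belief in $(0,1)$ is a \emph{trap} if both types abstain there and take
the same action. The trap is \emph{lower} if that action is zero and \emph{upper}
if it is one.
\end{definition}

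A record made at a trap is uninformative, so the belief stays there forever. The
process also ends if the belief reaches zero or one. Let $\tau$ count the agents
who act before the belief is first zero, one, or a trap. Let $L$ and $U$ be the
events of ending in a lower and an upper trap. We call a history \emph{open} if it
has positive probability and the process has not yet stopped.

\section{Who is willing to pay?}\label{sec:motives}

We need one fact about the decision to test. Put
\[
 \gamma=\min\{1,\ c/(1+V)\}.
\]

\begin{lemma}\label{lem:price}
Given the public history and her signal, an agent who tests succeeds with
probability greater than $\gamma$.
\end{lemma}
\begin{proof}
That probability is $px$. The maximum on the left of \eqref{eq:test} is at most the
one on the right, so \eqref{eq:test} implies $px(1+V)>c$.
\end{proof}

\section{Learning until proof or a cascade}\label{sec:dynamics}

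\subsection{Why two agents suffice}\label{sec:two}

\begin{lemma}\label{lem:two}
Given any open history, the process stops within the next two agents with
probability at least $\varepsilon=(1-q)^2\gamma$.
\end{lemma}
\begin{proof}
At every history, each signal has conditional probability at least $1-q$. Let $\mu$
be the public belief.

\emph{Case 1: some type tests.} That type arrives with probability at least $1-q$.
By Lemma~\ref{lem:price}, the next agent ends the process with probability at least
$(1-q)\gamma$.

\emph{Case 2: neither type tests.} As $\mu$ is not a trap, the types act
differently and the action reveals the signal. Let $a=a^\star(\mu)$. With
probability at least $1-q$ the signal is $a$, and the public belief becomes
$x^a(\mu)$. By \eqref{eq:signals}, the following agent's private belief is $\mu$ if
her signal is $1-a$, and is further toward $a$ if her signal is $a$. Both of her
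types would choose $a$ on abstaining. Hence $x^a(\mu)$ is a trap or falls under
Case~1. The chance of stopping within two agents is at least
$(1-q)\cdot(1-q)\gamma$.
\end{proof}

\subsection{Terminal outcomes}\label{sec:terminal}

\begin{theorem}[{\citealp[Theorem~5.9]{CL2025}}]\label{thm:main}
Let $c>0$, $V\geq0$, $q\in(1/2,1)$, and $\pi\in(0,1)$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item For $0<p<1$, almost surely in each state, the process ends at a finite date
in exactly one of three ways: a success, a lower trap, or an upper trap. Moreover,
$\Pr_0(L)+\Pr_0(U)=1$.
\item For $p=1$, any test reveals the state, by succeeding in state one and failing
in state zero. Almost every path without a test enters a trap at a finite date.
\item For $0<p\leq1$, let $w_0=q$ and $w_1=1-q$. There is an integer $m\geq1$,
depending on the primitives and the prior, such that for both states and all
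$j=0,1,\ldots$,
\[
 \Pr_\theta(\tau>jm)\leq(1-w_\theta^m)^j,\qquad
 \mathbb E_\theta[\tau]\leq m/w_\theta^m .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:two} to successive pairs of agents gives
$\Pr(\tau>2k)\leq(1-\varepsilon)^k$. With $B=1/\min\{\pi,1-\pi\}\geq1$, it follows
that
\begin{equation}\label{eq:tail}
 \Pr_\theta(\tau>2k)\leq B(1-\varepsilon)^k\qquad(\theta=0,1).
\end{equation}
Choose $k\geq1$ with $B(1-\varepsilon)^k\leq1-q$ and set $m=2k$. For $j\geq1$,
\[
 \Pr_\theta(\tau>jm)\leq\bigl[B(1-\varepsilon)^k\bigr]^j
 \leq(1-q)^j\leq(1-w_\theta^m)^j,
\]
since $w_\theta^m\leq q$. The case $j=0$ is trivial, and
$\mathbb E_\theta[\tau]\leq m\sum_{j\geq0}\Pr_\theta(\tau>jm)\leq m/w_\theta^m$.
This proves (iii) and shows that $\tau$ is finite almost surely in each state.

Both signals are possible in both states, and so is a failure when $p<1$. The
belief can therefore reach zero or one only through a success or the failure of a
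perfect test. Otherwise the process stops in a trap, after which nobody tests.
Success is impossible in state zero, and a perfect test cannot fail in state one.
This gives (i) and (ii).
\end{proof}

The integer $m$ need not be the one constructed by Cheredina and Lukyanov. Theirs
is the length of a run of low signals that forces absorption, a property that the
theorem does not assert and that we do not use.

\subsection{How often is the cascade wrong?}\label{sec:errors}

Since learning stops, one can ask where. Take $\pi=1/2$ and suppose for a moment
that no test is available. From odds one, a high signal starts an upper cascade and
two lows start a lower cascade. A low followed by a high restores odds one. Summing
over these returns gives the benchmark errors
\begin{equation}\label{eq:benchmark}
 \Pr_1(L)=\frac{(1-q)^2}{1-q(1-q)}=\beta,\qquad
 \Pr_0(U)=\frac{1-q}{1-q(1-q)}=(1+\Lambda)\beta,
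\end{equation}
where $\beta=1/(1+\Lambda+\Lambda^2)$. The next two results describe what
verification changes.

\begin{proposition}[{\citealp[Proposition~5.11]{CL2025}}]\label{prop:errors}
Let $p=\pi=1/2$, $V=2$, and $c=7/10$. For every $q\in(1/2,1)$ we have $\Pr_0(U)=0$
and $\Pr_1(L)>\beta$. The ex ante probability of a wrong cascade is strictly
smaller than in the benchmark.
\end{proposition}

\begin{theorem}[{\citealp[Theorem~5.12]{CL2025}}]\label{thm:closed}
Let $\pi=1/2$ and $(1-p)\Lambda=1$. Put $C=p(1+V)/c-1$ and
$t_j=(c/p)(1+\Lambda^{-j})$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item If $C>1$, let $k_L=-1-\lceil\log_\Lambda C\rceil$ and
$u=(1-q)^2\,\mathbf 1\{V\leq t_3\}$. Then
\[
 \Pr_0(U)=u,\quad \Pr_0(L)=1-u,\quad
 \Pr_1(U)=\Lambda^2u,\quad \Pr_1(L)=\Lambda^{k_L}(1-u).
\]
\item If $C\leq1$ and $V\leq t_2$, the outcomes are those of the benchmark. If
$C\leq1$ and $V>t_2$, then $\Pr_0(L)=1$, $\Pr_1(L)=\Lambda^{-2}$, and $\Pr_1(U)=0$.
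\end{enumerate}
In each case the rest of the probability in state one goes to success.
\end{theorem}

The Appendix proves both by the method of the original paper, which weights each
history ending in a trap by its final odds. A lower bound on those odds lets us
prove the proposition with two ranges of $q$ and a single explicit history. For the
theorem, we merge the two cases of the original argument when locating the lower
trap.

\section{Robustness and extensions}\label{sec:extensions}

\subsection{Small costs}

The rate in \eqref{eq:tail} deteriorates as $c$ falls. Running the same argument in
state one shows that learning slows far less than this suggests.

\begin{proposition}\label{prop:speed}
Let $\alpha=(1-q)^2p$ and $K=\max\{1,\Lambda O(\pi)/\gamma\}$. Then
\[
 \mathbb E_1[\tau]\leq\frac2\alpha,\qquad
 \mathbb E_0[\tau]\leq\frac{2(2+\log K)}{\alpha}.
\]
For fixed $p<1$, $V>0$, $q$, and $\pi$, the mean $\mathbb E_0[\tau]$ is of exact
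order $\log(1/c)$ as $c\to0$.
\end{proposition}
\begin{proof}
In state one each test succeeds with probability $p$. The proof of
Lemma~\ref{lem:two} then applies with $p$ in place of $\gamma$. Thus
$\Pr_1(\tau>2k)\leq(1-\alpha)^k$, which gives the first bound.

At an open history $h$, either the high type has belief at least $1/2$ or some type
tests. In both cases the high type's odds are at least $\gamma$, in the second by
Lemma~\ref{lem:price}. The public odds $O_h$ are therefore at least
$\gamma/\Lambda$. Bayes' rule gives
$\Pr_0(h)=\Pr_1(h)O(\pi)/O_h\leq K\Pr_1(h)$. Summing over open histories of length
$2k$ yields $\Pr_0(\tau>2k)\leq K(1-\alpha)^k$. Hence
\[
 \mathbb E_0[\tau]\leq2\sum_{k\geq0}\min\{1,K(1-\alpha)^k\}
 \leq2\left(\left\lceil\frac{\log K}{\alpha}\right\rceil+\frac1\alpha\right)
 \leq\frac{2(2+\log K)}{\alpha}.
\]

For the matching lower bound, take $c<pV/2$. By \eqref{eq:test}, any type with
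$pVx>c$ tests. Every trap thus has belief below $c/(pV)<1/2$ and odds below
$2c/(pV)$. A record without success multiplies the odds by at least
$(1-p)/\Lambda$. In state zero, almost surely,
\[
 \tau\geq\frac{\log\bigl(pV\,O(\pi)/(2c)\bigr)}{\log\bigl(\Lambda/(1-p)\bigr)}.
 \qedhere
\]
\end{proof}

\subsection{Rewards that vary with the public belief}

Let a success pay $R(\mu)$, where $\mu$ is the public belief before the testing
decision. \citet[Proposition~5.13]{CL2025} extend their termination theorem to
bounded schedules that vanish as $\mu\to1$. Boundedness alone is enough.

\begin{proposition}
Theorem~\ref{thm:main} holds for every schedule with
$0\leq R(\mu)\leq\bar V<\infty$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:price} holds with $\gamma=\min\{1,c/(1+\bar V)\}$. The bounty enters
nowhere else in the proof.
\end{proof}

In this generality there may be no ceiling on the odds. Take $(1-p)\Lambda>1$, a
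prior with $(1-p)O(\pi)\geq\Lambda$, and $R(\mu)=c/(p\max\{\mu,1/2\})$. At every
$\mu\geq\pi$ both types choose action one even after a failure, so a type tests
exactly when $x^s(\mu)>\mu$. Only the high type does, and her failure multiplies
the odds by $(1-p)\Lambda>1$. The public can become arbitrarily optimistic without
stopping. No fixed run of low signals then forces absorption from every reachable
belief, yet Lemma~\ref{lem:two} still applies.

\section{Conclusion}

An agent who buys a test expects it to end learning with a probability that
justifies its price. With binary signals, the public is always within one signal of
a cascade or of a belief at which some type buys. These two facts prove the
termination theorem. They also show why the cost must be common. With privately
drawn costs, the chance of meeting a willing investigator can be positive and still
arbitrarily small, so Case~1 of Lemma~\ref{lem:two} loses its uniform bound. In
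that setting beliefs can keep moving forever, as \citet[Section~6.2]{CL2025} show.

\appendix
\section{Derivations of the terminal probabilities}

Throughout, $p<1$ and $\pi=1/2$. Dividing \eqref{eq:test} by $1-x$ shows that an
agent with private odds $z$ tests exactly when
\begin{equation}\label{eq:testodds}
 p(1+V)z+\max\{(1-p)z,1\}-c(1+z)>\max\{z,1\}.
\end{equation}
Let $f(z)$ be her final odds in the absence of success. Thus $f(z)=(1-p)z$ if she
tests and $f(z)=z$ otherwise. Let $O_*$ be the public odds on entering a trap.

\begin{lemma}\label{lem:entry}
From public odds $O$, a record without success leads to odds weakly between
$f(O/\Lambda)$ and $f(\Lambda O)$. If it reveals the signal, it leads to the
agent's own final odds. For $E\in\{L,U\}$,
\begin{equation}\label{eq:entry}
 \Pr_1(E)=\mathbb E_0[O_*\mathbf 1_E].
\end{equation}
\end{lemma}
\begin{proof}
A revealing record tells the public all that the agent knows. If both types produce
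the record, then both abstain or both test. The new odds are $O$ or $(1-p)O$
respectively, which lie between the two final odds. Finally, Bayes' rule gives
$\Pr_1(h)=O_*\Pr_0(h)$ for a history $h$ that first enters a trap. Sum over those
in $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:errors}]
By \eqref{eq:testodds}, the testing set is $(7/8,3/2)\cup(7/3,\infty)$. Hence
$f(z)\geq\min\{z,7/16\}$ for all $z$, and $f(z)<1$ for $z<3/2$. All public odds up
to $7/(8\Lambda)$ are lower traps, and the prior is not a trap. Just before entry,
both types therefore have odds above $7/(8\Lambda^2)$. By Lemma~\ref{lem:entry},
\begin{equation}\label{eq:floor}
 O_*\geq\min\{7/(8\Lambda^2),\,7/16\}.
\end{equation}

Suppose that $\Lambda<3/2$. If the public odds are at most one, both types have
odds below $3/2$, and the next public odds are below one unless a test succeeds. By
induction no upper trap is reached. Theorem~\ref{thm:main} gives $\Pr_0(L)=1$, and
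\eqref{eq:entry} and \eqref{eq:floor} give $\Pr_1(L)\geq7/18>1/3>\beta$.

Suppose that $\Lambda\geq3/2$. An upper trap needs both private odds in
$[3/2,7/3]$, which is impossible because their ratio is $\Lambda^2>14/9$. Again
$\Pr_0(L)=1$. At public odds one and $1/\Lambda$, the low type abstains and chooses
zero. The high type has odds at least one and does not produce that record. So with
probability $q^2$ in state zero, two initial lows lead to the trap
$O_*=\Lambda^{-2}\leq7/(8\Lambda)$. Using \eqref{eq:floor} on all other histories,
\[
 \Pr_1(L)\geq\frac{q^2+\frac78(1-q^2)}{\Lambda^2}
 \geq\frac{q}{\Lambda^2}=\frac{1}{\Lambda+\Lambda^2}>\beta ,
\]
where the second inequality is $(1-q)(7-q)\geq0$.

Every lower trap has odds below $1/\Lambda$. By \eqref{eq:entry}, the two errors
sum to less than $1/\Lambda$. By \eqref{eq:benchmark}, the benchmark errors sum to
$(2+\Lambda)\beta>1/\Lambda$.
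\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Before a success all odds are integer powers of $\Lambda$. At public exponent $k$
the private exponents are $j=k\pm1$, and a failure lowers an exponent by one. By
\eqref{eq:testodds}, an agent with $j\leq0$ tests exactly when $\Lambda^{-j}<C$,
and one with $j\geq1$ tests exactly when $V>t_j$. The thresholds $t_j$ decrease in
$j$.

Let $g=1-\lceil\log_\Lambda C\rceil\leq0$ if $C>1$, and $g=1$ otherwise. An agent
abstains and chooses zero exactly when $j<g$. The lower traps are thus the
exponents $k\leq g-2$, and the initial exponent is at least $g-1$. From
$k\geq g-1$, an abstainer ends at $j\geq g-2$ and a failed tester at
$j-1\geq g-1$. By Lemma~\ref{lem:entry}, lower entry occurs exactly at $g-2$, so
\[
 \Pr_0(L)=1-\Pr_0(U),\qquad \Pr_1(L)=\Lambda^{g-2}\Pr_0(L).
\]
Here $g-2$ equals $k_L$ in (i) and $-2$ in (ii). It remains to find the upper
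traps, which are the $k\geq1$ with abstention at both $k\pm1$.

In (i) the agent with $j=0$ tests, so $k=1$ is not a trap. If $V>t_3$, every
$j\geq3$ tests and there is no upper trap. If $V\leq t_3$, the agents with
$j=1,2,3$ abstain and $k=2$ is a trap. At $k=0$ and $k=1$, only the high type
abstains and chooses one, so the record reveals the signal. A high signal raises
$k$ by one. Every agent with $j\leq0$ ends at a negative exponent unless she
succeeds. A low signal therefore makes $k$ negative or brings success, and a
negative $k$ stays negative until the process stops. Thus $U$ occurs exactly when
the first two signals are high. This gives $\Pr_0(U)=(1-q)^2$ and
$\Pr_1(U)=q^2=\Lambda^2(1-q)^2$.

In (ii), if $V>t_2$, every $j\geq2$ tests and there is no upper trap. If
$V\leq t_2$, every $j\leq2$ abstains. Nobody then tests at the exponents
$-2,\ldots,1$ visited by the benchmark, and the two processes coincide.
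\end{proof}

\begin{thebibliography}{9}

\bibitem[Ali(2018)]{Ali2018}
Ali, S.N. (2018). Herding with costly information.
\textit{Journal of Economic Theory} 175, 713--729.

\bibitem[Bikhchandani et~al.(1992)]{BHW1992}
Bikhchandani, S., Hirshleifer, D., Welch, I. (1992). A theory of fads, fashion,
custom, and cultural change as informational cascades.
\textit{Journal of Political Economy} 100(5), 992--1026.

\bibitem[Cheredina and Lukyanov(2025)]{CL2025}
Cheredina, D., Lukyanov, G. (2025). Verification and the risk of a wrong cascade.
arXiv:2508.20538. Numbering follows the version current in December 2026.

\bibitem[Ivanik and Lukyanov(2025)]{IL2025}
Ivanik, V., Lukyanov, G. (2025). Contrarian incentives and costly social learning.
arXiv:2508.21446.

\bibitem[Keller et~al.(2005)]{KRC2005}
Keller, G., Rady, S., Cripps, M. (2005). Strategic experimentation with exponential
bandits. \textit{Econometrica} 73(1), 39--68.

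\bibitem[Williams(1991)]{Williams1991}
Williams, D. (1991). \textit{Probability with Martingales}. Cambridge University
Press.

\end{thebibliography}
\end{document}
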